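\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\title{The Antimagic Problem for Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An oriented graph with $m$ edges is antimagic if its edges can be numbered $1,\dots,m$ so that no two vertices have the same net inflow. Hefetz, M\"utze, and Schwartz asked whether every connected oriented graph with at least four vertices is antimagic, and proved this for graphs of logarithmic minimum degree. We answer their question affirmatively for all sufficiently large graphs, with no assumption on the degrees or on the orientation. When a positive proportion of the edges are not pendant, we also allow arbitrary positive labels and arbitrary weights on the non-leaves, and we identify the only obstruction.
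\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be an \textit{oriented graph}, that is, an orientation of a finite simple graph, and let $m=|E|$. For a bijection $w:E\longrightarrow\{1,\dots,m\}$, the \textit{sum} $s_w(v)$ is the total label entering $v$ minus the total label leaving $v$. We call $G$ \textit{antimagic} if $s_w$ is injective for some $w$. Degrees and connectedness always refer to the underlying graph. The directed path and the directed cycle on three vertices are not antimagic. In 2010, Hefetz, M\"utze, and Schwartz asked whether there are larger examples.

\begin{question}[\cite{HMS10}]\label{hms}
Is every connected oriented graph with at least four vertices antimagic?
\end{question}

The question was motivated by the conjecture of Hartsfield and Ringel~\cite{HR90} for undirected graphs, where all incident labels are added. Alon, Kaplan, Lev, Roditty, and Yuster~\cite{AKLRY04} verified that conjecture for graphs of logarithmic minimum degree, Eccles~\cite{Ecc16} for graphs of large average degree, and a recent preprint~\cite{W26} for graphs of minimum degree at least seven. For a prescribed orientation, the strongest general result we know is the following.

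\begin{theorem}[Hefetz, M\"utze, and Schwartz~\cite{HMS10}]
There is a constant $C$ such that every oriented graph with minimum degree at least $C\log|V|$ is antimagic.
\end{theorem}

The same paper treats orientations of stars, wheels, and complete graphs. Later work has concentrated on the weaker problem in which the orientation may be chosen together with the labels; see for instance~\cite{SY17,BBJLR21,DL24,AlT26}. Our main result keeps the orientation prescribed and removes the degree condition.

\begin{theorem}\label{main}
There is an integer $n_0$ such that every connected oriented graph with at least $n_0$ vertices is antimagic.
\end{theorem}

Thus Question~\ref{hms} has at most finitely many counterexamples. We do not compute $n_0$, and we do not settle the graphs below this threshold.

Signs create a difficulty which is absent from the undirected problem. There, giving the smallest labels to the pendant edges makes the sums of the leaves smaller than all other sums. In an oriented graph this fails because of cancellation. The leaves may occupy almost all of $\{1,\dots,m\}$, and every other sum must then leave this interval or hit one of the few remaining values. We first treat graphs in which the leaves do not dominate. For these we prove more, allowing a weight $a(v)$ to be added to the sum of each vertex.

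\begin{theorem}\label{weighted}
For every $c>0$ there is an $m_0$ with the following property. Suppose $G$ is a connected oriented graph with $m\ge m_0$ edges, at least $cm$ of which are not pendant. Let $\Lambda$ be a set of $m$ positive reals, and let $a:V\longrightarrow\mathbb R$ vanish on the leaves. Then some bijection $E\longrightarrow\Lambda$ makes all weighted sums distinct, unless there are two vertices whose weighted sums agree under every such bijection.
\end{theorem}

Parts of our proof resemble the scheme used by Chen and Dai~\cite{CD26} for the Borel 1--2--3 problem. They freeze the edges outside a spanning forest, solve the problem on finite trees, and keep a spare value with which a few vertices restore the balance. Where this is not available, they push the error along a forest and remove it on a cycle. They also use the principle of Kalkowski, Karo\'nski, and Pfender~\cite{KKP10} that vertices should be treated one at a time, by local changes which preserve the constraints already met. We borrow the idea of working on a spanning tree with values in reserve, but we must use each label exactly once and distinguish all pairs of vertices. We therefore label the finite trees simultaneously by a hypergraph matching, take a random set of reserved values, and use cyclic exchanges of three labels as the local changes.

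Other ingredients also have precedents. Semi-random methods were applied to tree labelings in~\cite{AAGH20}, and switchings were used to enlarge a semi-random matching in~\cite{KPSY22}. Separating sums by residue classes and grouping labels into zero-sum sets appear in~\cite{Ecc16} and~\cite{KLR09}, respectively.

Section~\ref{sec:prelim} fixes notation and states the results we quote. Theorem~\ref{weighted} is proved in Section~\ref{sec:many}. In Section~\ref{sec:few} we treat graphs in which almost all edges are pendant and deduce Theorem~\ref{main}. Section~\ref{sec:questions} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Labelings and sums}

A \textit{leaf} is a vertex of degree one. An edge is \textit{pendant} if one of its ends is a leaf, and \textit{inner} otherwise. Put $\sigma(v,e)=1$ if $e$ enters $v$, $\sigma(v,e)=-1$ if $e$ leaves $v$, and $\sigma(v,e)=0$ otherwise.

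Let $\Lambda$ be a set of $|E|$ positive reals, called \textit{labels}, and let $a:V\longrightarrow\mathbb R$. A \textit{labeling} is a bijection $w:E\longrightarrow\Lambda$. For any real function $w$ on $E$, write
\[
s_w(v)=a(v)+\sum_{e\in E}\sigma(v,e)w(e),\qquad p_w(v,e)=s_w(v)-\sigma(v,e)w(e).
\]
A vertex is \textit{unique} if no other vertex has the same sum, and a labeling is \textit{irregular} if all vertices are unique. A pair of distinct vertices $u,v$ is \textit{rigid} if $\sigma(u,e)-\sigma(v,e)$ does not depend on $e$.

\begin{lemma}\label{rigid}
Suppose $G$ is connected and has at least five edges.
\begin{enumerate}
\item If $u,v$ is a rigid pair, then $s_w(u)-s_w(v)=a(u)-a(v)\pm\sum_{\lambda\in\Lambda}\lambda$, with the same sign for all labelings $w$. Otherwise, in every labeling, some exchange of two labels changes $s_w(u)-s_w(v)$.
\item There is at most one rigid pair.
\end{enumerate}
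\end{lemma}

\begin{proof}
The coefficient $\sigma(u,e)-\sigma(v,e)$ is nonzero on the edges at $u$, and it equals $\pm2$ only on an edge joining $u$ and $v$. So if it is constant, it is $\pm1$. If it is not constant, exchange the labels of two edges with different coefficients. This proves (1).

A rigid pair therefore consists of a sink $u$ and a source $v$ which are nonadjacent and together meet all edges. One of them, say $u$, has degree at least three, so it belongs to every rigid pair. The other member of such a pair is the tail of every edge not at $u$, so it is $v$.
\end{proof}

\begin{example}
Both restrictions in Theorem~\ref{weighted} are needed. In a union of internally disjoint directed paths of length two from $v$ to $u$, the pair $u,v$ is rigid, and suitable weights make its two sums always equal. In a star directed away from its center, a suitable weight makes the sum of the center equal to a label, and hence to the sum of some leaf.
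\end{example}

\subsection{Probabilistic tools}

We argue along sequences of graphs whose size tends to infinity, and we pass to subsequences freely. Asymptotic notation refers to such a sequence, and inequalities are claimed only for its large members.

Suppose $\omega$ is a nonnegative function on the edges of a finite hypergraph. The \textit{load} $\omega(y)$ of a vertex $y$ is the total weight of the edges containing it. The \textit{codegree} of two distinct vertices is the total weight of the edges containing both. We use Kahn's form of the Frankl--R\"odl--Pippenger theorem. Repeated edges are harmless, since they can be merged.

\begin{theorem}[Kahn~\cite{Kah96}]\label{kahn}
For all $r\in\mathbb N$ and $\varepsilon>0$ there is a $\beta>0$ such that the following holds. If all edges of a hypergraph have size at most $r$, all loads are at most $1$, and all codegrees are at most $\beta$, then there is a matching whose size is at least $1-\varepsilon$ times the total weight.
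\end{theorem}

\begin{theorem}[McDiarmid~\cite{McD89}]\label{mcd}
Suppose $Z$ is a function of independent random variables, and changing the $i$th variable changes $Z$ by at most $c_i$. Then $\mathbb P(|Z-\mathbb EZ|\ge x)\le2\exp(-2x^2/\sum_ic_i^2)$.
\end{theorem}

\begin{theorem}[Erd\H{o}s~\cite{Erd45}]\label{elo}
Suppose $x_1,\dots,x_t$ are reals with $|x_i|\ge1$. With independent uniform signs, $\sum_i\pm x_i$ lies in a given interval of length $\ell\ge1$ with probability $O(\ell/\sqrt t)$.
\end{theorem}

\section{Graphs with many inner edges}\label{sec:many}

In this section we prove Theorem~\ref{weighted}. Suppose it fails for some $c$, and take a sequence of counterexamples $(G,\Lambda,a)$ with $m\to\infty$. Let $L$ be the set of leaves of $G$, let $U=V\setminus L$, and put $N=|U|$.

\subsection{Freezing the edges outside a tree}

\begin{lemma}\label{freeze}
There are a connected spanning subgraph $H$ with $n\to\infty$ edges and an assignment of distinct labels to the other edges such that, after these labels are deleted from $\Lambda$ and their contributions are added to $a$, the following hold.
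\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Either $H=G$ and $N=o(n)$, or $H$ is a tree. In both cases $H[U]$ has $\Omega(n)$ edges.
\item Let $X$ be the set of vertices of $U$ having degree one in $H$. The number of pairs $(x,y)\in X^2$ with $a(x)=a(y)$ is $O(|X|)$.
\item No two vertices have equal sums under every labeling of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N=o(m)$, take $H=G$, so that $X=\varnothing$. Otherwise we may assume $N=\Omega(m)$. Let $H$ be a spanning tree. Then $H[U]$ has $N-1$ edges, which gives (H1).

Let $b$ be the number of edges outside $H$. Every vertex of $X$ meets such an edge, so $|X|\le2b$. Assign any $b$ labels to these edges in a uniformly random order. Fewer than eight vertices meet more than $b/4$ of them. Let $x,y\in X$ be distinct and not among these vertices, and take an edge $e\notin E(H)$ at $x$. Given the labels of the other edges at $x$ and $y$, the label of $e$ is uniform on at least $b/2$ values, and at most one of them makes the new weights of $x$ and $y$ equal. So the expected number of pairs in (H2) is at most $|X|+16|X|+4|X|$. Fix an assignment attaining this bound, and extend it to a labeling of $G$.

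By Lemma~\ref{rigid}, condition (H3) can fail only for the single rigid pair of $H$. If it fails, then this pair is not rigid in $G$, because $G$ is a counterexample. An exchange of two labels of $G$ then makes its sums different. This changes at most four weights, so (H2) is preserved.
\end{proof}

From now on we work in $H$, and our aim is to find an irregular labeling of it. The weight $a$ still vanishes on $L$. By (H2) and the Cauchy--Schwarz inequality, $a$ takes $\Omega(|X|)$ values on $X$, each value is taken $O(\sqrt n)$ times, and any $o(n)$ values are taken $o(n)$ times in total.

We next choose a set $S$ of $\Omega(n)$ edges of $H[U]$, on which labels will be exchanged. If $H[U]$ has maximum degree $o(n)$, let $S$ consist of all its edges. Otherwise we may assume that some vertex $h$ meets $\Omega(n)$ edges $e$ of $H[U]$ with the same sign $\sigma(h,e)=\sigma_h$, and we let $S$ consist of these edges. In the first case there is no vertex $h$, and all statements about it should be ignored. The \textit{active ends} of an edge are its ends other than $h$. In both cases,
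\begin{equation}\label{eq:deg}
\text{every vertex other than $h$ meets $o(n)$ edges of $S$.}
\end{equation}

We divide the edges into four \textit{types}: those entering $L$ (type $+$), those leaving $L$ (type $-$), those of $S$, and the rest. Let $\rho_\tau n$ be the number of edges of type $\tau$. We may assume that each $\rho_\tau$ converges, and we call $\tau$ \textit{rare} if its limit is zero. Fix a constant $\rho>0$ with $\rho_S\ge\rho$.

\subsection{A random assignment on the tree}

If the edges receive independent uniform labels, then the expected number of vertices of $U$ with a given sum is at most $N/n$. We need to improve this by a constant, in order to have values to spare.

\begin{lemma}\label{spread}
Suppose $H$ is a tree. There are a constant $\eta\in(0,1)$ and a random map $\varphi:E(H)\longrightarrow\Lambda$ with the following properties.
\begin{enumerate}
\item The edges are divided into independent blocks of size one or two, and on each block no outcome has more than twice its uniform probability.
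\item For every type $\tau$ and label $\lambda$, the expected number of edges of type $\tau$ receiving $\lambda$ is $\rho_\tau$.
\item For every real $z$, we have $\sum_{v\in U}\mathbb P(s_\varphi(v)=z)\le N/n-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge not mentioned below forms its own block and receives a uniform label.

First suppose $|X|\le N/2$. Choose an independent set $I\subseteq U\setminus X$ with $|I|\ge N/4$, and for each $x\in I$ make a block of two edges $e,e'$ at $x$. Their contributions $\alpha,\alpha'$ to the sum of $x$ range over $\sigma(x,e)\Lambda$ and $\sigma(x,e')\Lambda$. Let $\chi(\alpha)$ be $-1$, $0$, or $1$ according as $\alpha$ is below, at, or above the median of its range, and define $\chi(\alpha')$ similarly. Give $(\alpha,\alpha')$ probability $(1+\chi(\alpha)\chi(\alpha')/3)/n^2$. Both marginals are uniform.

An equation $\alpha+\alpha'=z$ cannot have both a solution with signs $(-1,-1)$ and one with signs $(1,1)$. If it has $r$ solutions of one of these kinds, then it has at most $2(n/2-r)$ solutions with opposite signs. At most two further solutions involve a median. So its probability is at most
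\[
\frac1{n^2}\Bigl(\frac43r+\frac43\Bigl(\frac n2-r\Bigr)+2\Bigr)=\frac2{3n}+\frac2{n^2}.
\]
The same bound holds for $\mathbb P(s_\varphi(x)=z)$. At a vertex outside $I$ the incident labels are independent and uniform, so the corresponding probability is at most $1/n$. This proves (3).

Now suppose $|X|>N/2$. Choose $2k$ vertices of $X$, where $k=\Omega(n)$ and $2k<n$, whose weights are distinct and whose edges have the same type and the same sign $\sigma$ at these vertices. Call the $k$ vertices of larger weight \textit{upper} and the others \textit{lower}. The edge of an upper vertex contributes the $r$th smallest element of $\sigma\Lambda$ with probability $2r/(n(n+1))$. For a lower vertex we use $2(n+1-r)/(n(n+1))$ instead. Then (1) and (2) hold.

Fix $z$. The upper vertices which can have sum $z$ need distinct ranks $r_1>r_2>\cdots$. For the lower vertices, list the numbers $n+1-r$ in the same way as $r_1'>r_2'>\cdots$. Extend both lists by zeros to length $k$. An upper vertex needs a smaller rank than a lower one, so $r_1+r_1'\le n$, and hence $r_j+r_j'\le n+1-j$. The $2k$ vertices therefore contribute at most
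\[
\frac2{n(n+1)}\sum_{j=1}^k(n+1-j)=\frac{2k}n-\frac{k(k+1)}{n(n+1)}
\]
to the sum in (3). Since $H$ is connected and $2k<n$, every other vertex meets an edge with a uniform label, and contributes at most $1/n$.
\end{proof}

\subsection{Reserved values}

Put $\gamma=\eta/2$ if $H$ is a tree, and $\gamma=1/2$ otherwise. Let $\delta=\rho\gamma$. Let $A$ consist of $\pm\Lambda$ and all numbers $a(v)\pm\lambda_1\pm\dots\pm\lambda_j$ with $v\in V$, $\lambda_i\in\Lambda$, and $j\le\log n$. Then $|A|\le\exp(O(\log^2n))$.

Give each label type $\tau$ with probability $\rho_\tau$, and \textit{mark} each element of $A$ with probability $\gamma$, all independently. We divide the reals into three classes:
\begin{enumerate}
\item the \textit{leaf values} are the labels of type $+$ and the negatives of the labels of type $-$;
\item the \textit{permitted values} are the unmarked elements of $A$ which are not leaf values;
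\item all other reals are \textit{reserved}.
\end{enumerate}
For $x\ge0$, let $\xi_x$ record the type of $x$ and the marks of $x$ and $-x$, whenever these are defined. The variables $\xi_x$ are independent, and the class of $z$ depends only on $\xi_{|z|}$.

\begin{lemma}\label{reserve}
For each fixed $t$, the following hold with probability $1-o(1)$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item For any three affine maps with slopes in $\{\pm1,\pm2\}$, at least $\rho\delta^3n/2$ labels of type $S$ have all three images reserved.
\item Let $\Phi_1,\dots,\Phi_t$ be sets of at most two maps $\lambda\mapsto p\pm\lambda$, where maps in different sets have different values of $|p|$. Then for all but $2(1-\delta^2)^tn$ labels $\lambda$, there is an $i$ such that all images of $\lambda$ under $\Phi_i$ are reserved.
\item For every label $\lambda$, at least $\delta|S|/2$ edges $g\in S$ have the property that $a(x)+\sigma(x,g)\lambda$ is reserved for every end $x\in X$ of $g$.
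\end{enumerate}
\end{lemma}

\begin{proof}
Any reals $z_1,\dots,z_j$ are all reserved with probability at least $\delta^j$. Indeed, it suffices that those in $A$ are marked and that the labels among $|z_1|,\dots,|z_j|$ have type $S$. If a further given label must have type $S$, the bound becomes $\rho\delta^j$.

So the count in (R1) has mean at least $\rho\delta^3n$. In (R2), for all but $O(t^2)$ labels, images under different sets have different absolute values, so the $t$ events are independent. The number of exceptional labels thus has mean at most $(1-\delta^2)^tn+O(1)$. Both counts depend on $O(n)$ variables $\xi_x$, each of which has effect $O(1)$. By Theorem~\ref{mcd}, a given choice of maps fails with probability $\exp(-\Omega(n))$. A map which sends no label into $A$ can be ignored, and there are only $\exp(O(\log^2n))$ other maps. A union bound gives (R1) and (R2).

An edge has at most one end in $X$, so the count in (R3) has mean at least $\delta|S|$. The effects of the variables $\xi_x$ are $O(\sqrt n)$ and add up to at most $n$. Hence a given label fails with probability $\exp(-\Omega(\sqrt n))$.
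\end{proof}

\subsection{Labeling the finite trees}

We call a labeling $w$ \textit{tame} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item All but $o(n)$ vertices are unique and have unreserved sums.
\item All but $o(n)$ labels of type $S$ lie on edges of $S$.
\item Uniformly in $z$, there are $o(n)$ pairs $(v,f)$ such that $f\in S$, $v$ is an end of $f$, and $p_w(v,f)=z$.
\end{enumerate}
In any labeling, a vertex belongs to at most one of the pairs in (T3) for a given $z$. It follows that a tame labeling remains tame when the labels of $o(n)$ edges are permuted.

\begin{proposition}\label{tame}
With probability $1-o(1)$, there is a tame labeling.
\end{proposition}

\begin{proof}
With probability $1-o(1)$, there are $\rho_\tau n+o(n)$ labels of each type $\tau$. If $N=o(n)$, give all but $o(n)$ edges a label of their own type. This labeling is tame, since the sums on $L$ are distinct and all but $o(n)$ of them are leaf values.

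Now let $H$ be a tree, and fix an integer $R$. We show that, with probability $1-o(1)$, some labeling satisfies (T1)--(T3) with $9n/R$ in place of $o(n)$. The proposition follows by letting $R$ grow sufficiently slowly. Implicit constants below may depend on $R$.

Root $H$, and repeatedly cut off a minimal subtree with more than $R$ vertices, putting its root into a set $B$. Add to $B$ all vertices of degree greater than $R$, both ends of every edge of rare type, and all $x\in X$ with $a(x)=0$. Then $|B|\le4n/R$. A \textit{piece} is a component $P$ of $H-B$, and $E(P)$ denotes the set of edges of $H$ meeting $P$. We have $|P|\le R$ and $|E(P)|\le R^2$, and the sets $E(P)$ are disjoint.

Let $J=\lceil n^{3/4}\rceil$. A \textit{configuration} on $P$ consists of a map $\psi:E(P)\longrightarrow\Lambda$ and a number $j(v,f)\in\{1,\dots,J\}$ for each $v\in P$ and each $f\in S$ at $v$. We require that the numbers
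\begin{equation}\label{eq:distinct}
\psi(e)\quad(e\in E(P)),\qquad |s_\psi(v)|\quad(v\in P\cap U)
\end{equation}
are all distinct. We regard a configuration as an edge of a hypergraph with four disjoint kinds of vertices. It contains the piece $P$, the labels $\psi(e)$, the \textit{values} $s_\psi(v)$ for $v\in P\cap U$, and the \textit{tickets} $(p_\psi(v,f),j(v,f))$. The tickets serve only to enforce (T3). The weight $\omega$ of a configuration is its probability when $\psi$ is the restriction of the map $\varphi$ of Lemma~\ref{spread} and the numbers $j(v,f)$ are independent and uniform.

\begin{claim}\label{loads}
Each piece has load $1-O(1/n)$. The loads of the tickets and all codegrees are $O(n^{-1/4})$.
\end{claim}

\begin{proof}[Proof of the claim]
By Lemma~\ref{spread}(1), a nontrivial linear equation in the labels of $E(P)$ holds with probability $O(1/n)$. Two equations with independent linear parts hold with probability $O(1/n^2)$. The forms $\psi(e)$ and $s_\psi(v)$ have nonempty and pairwise different supports, except when $v\in X$ and $e$ is its edge. In that case $s_\psi(v)=a(v)\pm\psi(e)$ with $a(v)\ne0$. Hence two numbers in~\eqref{eq:distinct} agree with probability $O(1/n)$, which gives the first assertion.

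The form $p_\psi(v,f)$ is nonconstant unless $v\in X$, when it equals $a(v)$. So a ticket has load $O(\sqrt n/J)$, and this also bounds its codegrees. A piece has codegree $O(1/n)$ with any label or value. Finally, take two vertices which are labels or values. There are $O(n)$ pairs of forms belonging to a common piece, and the independent pairs contribute $O(1/n)$ in total. An exceptional pair contributes $O(1/n)$, and only if $a(v)$ has one of two prescribed values. This happens for $O(\sqrt n)$ vertices $v\in X$.
\end{proof}

A configuration \textit{survives} if each of its labels has the type of its edge and each of its values is permitted. By~\eqref{eq:distinct}, these events are independent, and each has probability $\Omega(1)$. In particular, since $1-\rho_+-\rho_-=(N-1)/n$, an element of $A$ is permitted with probability at least
\begin{equation}\label{eq:permitted}
(1-\gamma)\frac{N-1}n\ge\frac Nn-\eta.
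\end{equation}
Define $\omega'$ by dividing the weight of each surviving configuration by its probability of survival, and giving weight zero to the others. Then $\omega'=O(\omega)$, so all codegrees are still $O(n^{-1/4})$.

Let $y$ be a vertex of the hypergraph. If $y$ is a label or a value, condition on $\xi_{|y|}$. The conditional mean $\mu$ of $\omega'(y)$ is at most $1$. For labels this follows from Lemma~\ref{spread}(2), for values from Lemma~\ref{spread}(3) and~\eqref{eq:permitted}, and for pieces and tickets from Claim~\ref{loads}. Two configurations through $y$ survive independently unless they share another variable $\xi_x$, and each such variable corresponds to at most three vertices of the hypergraph. The codegree bound therefore shows that the conditional variance of $\omega'(y)$ is $O(n^{-1/4}\omega(y))$.

Put $\zeta=n^{-1/16}$, and call $y$ \textit{overloaded} if $\omega'(y)>1+\zeta$. In that case $\omega'(y)\le2\zeta^{-2}(\omega'(y)-\mu)^2$. Since $\sum_y\omega(y)=O(n)$, the expected total load of the overloaded vertices is $O(n^{7/8})$. The variance bound also gives $\mathbb E\sum_P|\omega'(P)-1|=O(n^{7/8})$. Delete all configurations through overloaded vertices, and divide the remaining weights by $1+\zeta$. Now all loads are at most $1$. With probability $1-o(1)$, the total weight is the number of pieces minus $o(n)$. By Theorem~\ref{kahn}, some matching of surviving configurations covers all but $o(n)$ pieces.

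Label the covered pieces accordingly, and extend to a labeling $w$. The vertices of the covered pieces have distinct unreserved sums, namely leaf values on $L$ and permitted values on $U$. At most $4n/R+o(n)$ vertices, and at most that many edges, belong to no covered piece. This gives the required bounds in (T1) and (T2). For a given $z$, each of the $J$ tickets $(z,j)$ is used by at most one configuration. So the covered pieces contribute at most $R^2J=o(n)$ pairs to (T3), and every other vertex contributes at most one.
\end{proof}

Fix an outcome in which a tame labeling exists and Lemma~\ref{reserve} holds for all $t$ up to some bound which tends to infinity.

\subsection{Local changes}

We now remove the remaining coincidences. Every labeling below differs from the initial tame labeling on $o(n)$ edges, with a bound fixed in advance, so all estimates are uniform.

An edge $f$ \textit{accepts} a label $\lambda$ under $w$ if the numbers $p_w(v,f)+\sigma(v,f)\lambda$, for the active ends $v$ of $f$, are distinct and lie outside $s_w(V)$.

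\begin{lemma}\label{accept}
Let $w$ be tame, let $t$ be fixed, and let $S'\subseteq S$ have size $\Omega(n)$. Then all but $5(1-\delta^2)^tn$ labels are accepted by at least $|S'|/(2t)$ edges of $S'$.
\end{lemma}

\begin{proof}
Choose $f_1,\dots,f_t\in S'$ independently and uniformly. Let $\Phi_i$ consist of the maps $\lambda\mapsto p_w(v,f_i)+\sigma(v,f_i)\lambda$ for the active ends $v$ of $f_i$. By (T3), these sets satisfy the hypothesis of (R2) with probability $1-o(1)$. Only $o(n)$ reserved values belong to $s_w(V)$, and two maps in the same $\Phi_i$ agree at only one point. So the expected number of labels accepted by no $f_i$ is at most $(2(1-\delta^2)^t+o(1))n$. On the other hand, a label accepted by fewer than $|S'|/(2t)$ edges is accepted by no $f_i$ with probability at least $1/2$.
\end{proof}

The \textit{rotation} of three edges $(e,f,g)$ gives the label of $f$ to $e$, that of $g$ to $f$, and that of $e$ to $g$.

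\begin{lemma}\label{rotate}
Let $w$ be tame, let $e$ be any edge, and let $S'\subseteq S$ have size $\Omega(n)$. There are $f\in S$ and $g\in S'$ such that no two of $e,f,g$ share an active end, and the following hold after their rotation. Here $W$ consists of $h$ and the active ends of $e$ and $f$.
\begin{enumerate}
\item If two vertices have equal sums and one of them is in $W$, then they had equal sums before, one of them is $h$, and the other, $v$, satisfies $\sigma(h,e)-\sigma(v,e)=\sigma_h$.
\item If $g$ accepts $w(e)$ under $w$, then the active ends of $g$ are unique.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the active ends are disjoint, and write $\lambda=w(f)$. The new sum of an active end $v$ of $e$, and the new sum of $h$, are
\begin{align*}
F_v(\lambda)&=s_w(v)+\sigma(v,e)(\lambda-w(e)),\\
F_h(\lambda)&=s_w(h)+(\sigma(h,e)-\sigma_h)(\lambda-w(e)).
\end{align*}
Let $S_e$ be the set of $f\in S$ such that the nonconstant maps among these send $w(f)$ outside $s_w(V)$. By (R1), (T1), and (T2), we have $|S_e|=\Omega(n)$. Apply Lemma~\ref{accept} to $S_e$, with $t$ so large that there are at most $|S'|/2$ exceptional labels. We obtain $\Omega(n^2)$ pairs $(f,g)\in S_e\times S'$ such that $f$ accepts $w(g)$.

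We discard a pair in each of the following situations.
\begin{enumerate}[label=(\alph*)]
\item Two of $e,f,g$ share an active end. By~\eqref{eq:deg}, this excludes $o(n^2)$ pairs.
\item Two of the maps $F_y$ agree at $w(f)$ without being identical. This excludes $O(1)$ edges $f$.
\item Some $F_y(w(f))$ equals the new sum of an active end of $f$. For each $f$, this excludes $O(1)$ edges $g$.
\item Some $F_y(w(f))$ equals the new sum of an active end $x$ of $g$. For each $f$, this leaves $O(1)$ possibilities for $p_w(x,g)$, so it excludes $o(n)$ edges $g$ by (T3).
\item An active end of $f$ and an active end of $g$ have the same new sum. For each $g$, this excludes $o(n)$ edges $f$, again by (T3).
\end{enumerate}
Take a remaining pair. Then (2) holds, and the active ends of $f$ are unique. A coincidence involving $W$ can arise in only two ways. Either $F_h$ is constant and $v$ is an untouched vertex with $s_w(v)=s_w(h)$, or $F_h=F_v$ for an active end $v$ of $e$. Both cases are described by (1).
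\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
Start with a tame labeling. We first make $h$ unique. If $h$ has the same sum as $v$, then the pair $h,v$ is not rigid, by (H3). So there is an edge $e$ with $\sigma(h,e)-\sigma(v,e)\ne\sigma_h$. Lemma~\ref{rotate}, with $S'=S$, separates $h$ from $v$ and creates no new coincidence with $h$. After $o(n)$ rotations, $h$ is unique. In every later application of Lemma~\ref{rotate}, all vertices of $W$, including $h$, are therefore unique.

Let $w$ be the current labeling and let $v$ be a vertex which is not unique. We show that at most three rotations make $v$ unique and leave every vertex whose sum has changed unique as well. The number of non-unique vertices then decreases. Since this number starts at $o(n)$, the labeling stays tame, and we eventually reach an irregular labeling. This is the desired contradiction.

Fix $t$ such that $\alpha=5(1-\delta^2)^t$ is less than $\rho\delta/12$. Call a label \textit{popular} if at least $|S|/(2t)$ edges of $S$ accept it under $w$. By Lemma~\ref{accept}, at most $\alpha n$ labels are unpopular. A popular label is still accepted by $\Omega(n)$ edges of $S$ after a bounded number of rotations. Indeed, the affected vertices are active ends of $o(n)$ edges of $S$ by~\eqref{eq:deg}, and each new sum rules out $o(n)$ further edges by (T3).

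Let $e$ be an edge at $v$. Call $g\in S$ \textit{safe} if
\begin{enumerate}[label=(\roman*)]
\item $a(x)+\sigma(x,g)w(e)\notin s_w(V)$ for every end $x\in X$ of $g$, and
\item every active end $x\notin X$ of $g$ meets an edge $e_x\ne g$ with a popular label.
\end{enumerate}
By (R3), (T1), and (H2), at least $\rho\delta n/2-o(n)$ edges satisfy (i). Suppose (ii) fails at $x$. Then $x$ has degree at least two, so it meets an edge with an unpopular label. Moreover, either $w(g)$ is unpopular or $g$ is the only edge at $x$ with a popular label. Hence (ii) fails for at most $3\alpha n$ edges, and there are $\Omega(n)$ safe edges.

Apply Lemma~\ref{rotate} to $e$ and the set of safe edges. Now $v$ is unique, and the only affected vertices which may fail to be unique are the active ends of $g$. By (i), an end in $X$ can share its sum only with the other end of $g$.

Consider in turn the active ends $x\notin X$ of $g$, skipping any that is already unique. The edge $e_x$ still has its original label. Indeed, the first rotation did not involve it, and a later rotation involving it would have made $x$ unique. Apply Lemma~\ref{rotate} to $e_x$ and the set of edges of $S$ which currently accept its label. This makes $x$ and all other affected vertices unique, so it destroys the uniqueness of no vertex. After at most two such rotations both ends of $g$ are unique, as required.
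\end{proof}

\section{Graphs with few inner edges}\label{sec:few}

We return to Theorem~\ref{main}. In this section $G$ runs through a sequence of connected oriented graphs with $m\to\infty$ edges, the labels are $1,\dots,m$, and all weights are zero. Let $k$ be the number of inner edges. The non-leaves induce a connected subgraph, so there are at most $k+1$ of them. A \textit{bundle} is a nonempty set consisting of all pendant edges entering a given non-leaf, or of all pendant edges leaving it. We may reverse all edges of $G$ when convenient, since this only changes the signs of the sums.

\subsection{Separating the leaves by a residue class}

We give the multiples of a suitable integer to a small subgraph, and keep the sums of that subgraph away from the other residue classes.

\begin{proposition}\label{modular}
If $k\to\infty$ and $k=o(m)$, then $G$ is antimagic for large $m$.
\end{proposition}

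\begin{proof}
Let $d(v)\ge1$ be the number of inner edges at a non-leaf $v$. Let $q$ be the largest odd integer not exceeding $m/(30k)$, and put $m'=\lfloor m/q\rfloor$ and $M=qm'$. Then $q\to\infty$, $m'=(30+o(1))k$, and $M=(1-o(1))m$. By averaging, some non-leaf $u$ meets at least $d(u)(m-k)/(2k)\ge10q\,d(u)$ pendant edges. We may assume that its outgoing bundle $P$ has at least $5q\,d(u)$ edges.

Since $q$ is odd, the labels below $M$ which are not multiples of $q$ split into pairs $\{x,M-x\}$. Set aside one edge of every bundle. We place all labels not divisible by $q$ on the other pendant edges, in three steps.
\begin{enumerate}
\item Put the labels $M+1,\dots,m$ on edges of $P$. There are fewer than $q$ of them. Let $r$ be their total.
\item If at least two pendant edges enter $u$ and $q\nmid r$, choose $x\in\{1,\dots,q-1\}$ with $2x\equiv-r\pmod q$. Put $x$ on an edge of $P$, and put $M-x$ on a pendant edge entering $u$.
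\item Put each remaining pair on two edges of a common bundle, using $P$ for as long as possible.
\end{enumerate}
The last step cannot get stuck. Otherwise every bundle would have at most two unlabeled edges, so at most $k+4(k+1)<m'$ edges would be unlabeled, although all $m'$ multiples of $q$ are unused. Note also that $P$ receives at least $q\,d(u)$ pairs.

Delete the labeled edges and their leaves, and record their contributions as weights. The remaining graph $G'$ is connected and has $m'$ edges. Because of the edges set aside, its leaves are leaves of $G$, and it has $k=\Omega(m')$ inner edges.

Suppose $G'$ has a rigid pair. Neither member is a leaf, since otherwise all edges but one would meet a single vertex and $k$ would be bounded. Each deleted edge therefore has the same coefficient as the edge set aside from its bundle, so the pair is also rigid in $G$. By Lemma~\ref{rigid}, its two sums always differ by $1+\dots+m$. Hence Theorem~\ref{weighted} applies, and gives an irregular labeling of $G'$ by $q,2q,\dots,m'q$.

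The deleted leaves have distinct sums, which lie in $[-m,m]$ and are not divisible by $q$. Every vertex of $G'$ other than $u$ has a sum divisible by $q$. By step (2), so does $u$ if at least two pendant edges enter it. Otherwise,
\[
s_w(u)\le(d(u)+1)m-q\,d(u)M<-m.
\]
In both cases all sums are distinct.
\end{proof}

\subsection{Pushing the surplus to sinks and cycles}

When $k$ is bounded, the subgraph above is too small for Theorem~\ref{weighted}. Instead, we push all positive sums toward a few roots. The sum of each root is then made large, or made equal to a label.

\begin{lemma}\label{push}
Let $\Gamma$ be a connected oriented graph with at least one edge. There is an injection $w:E(\Gamma)\longrightarrow\mathbb Q\cap(0,1)$ such that the sums are distinct, and each sum is negative, is greater than $1$, or belongs to $w(E(\Gamma))$.
\end{lemma}

\begin{proof}
Choose a \textit{root} in each strong component which no edge leaves. Every vertex has a directed path to a root. For each edge, choose a directed walk which begins with that edge and stops the first time it arrives at a root. Send a small amount $\theta>0$ along each walk, and let $w$ be the resulting flow. Then $w$ is positive, and every non-root has a negative sum.

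Let $r$ be a root which is not a sink, and choose an edge $e_r$ leaving it. This edge is used only by its own walk, so $w(e_r)=\theta$. Every walk starting in the strong component of $r$ ends at $r$, and some of these walks start elsewhere than $r$. Thus $s_w(r)\ge\theta$. Add $s_w(r)-\theta$ along a directed cycle through $e_r$. This changes no sum and gives
\begin{equation}\label{eq:root}
s_w(r)-w(e_r)=0.
\end{equation}
Do this for every such root, and then add $2/3$ to each edge entering a sink. If $\theta$ is small, then all values of $w$ lie in $(0,1)$, all non-roots have negative sums, and all sinks of degree at least two have sums greater than $1$. The sum of a sink of degree one is always a value of $w$.

These strict inequalities define a nonempty open subset of the rational subspace given by the equations~\eqref{eq:root}. A generic rational point of this subset will do, provided that none of the forms $w(e)-w(e')$ and $s_w(u)-s_w(v)$, with $e\ne e'$ and $u\ne v$, is a linear combination of the forms in~\eqref{eq:root}.

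The latter forms have disjoint supports, because distinct roots are nonadjacent. The form for $r$ has coefficient $-2$ on $e_r$ and coefficient $1$ on an edge entering $r$. So $w(e)-w(e')$ is not such a combination. The form $s_w(u)-s_w(v)$ is nonzero, and its coefficients lie in $\{0,\pm1\}$ except on an edge joining $u$ and $v$. If it were such a combination, then it would be a multiple of the form for a single root $r$, and $e_r$ would join $u$ and $v$. But the head of $e_r$ has an outgoing edge, which does not meet $r$. This edge appears in $s_w(u)-s_w(v)$ and not in the form for $r$, a contradiction.
\end{proof}

\begin{proposition}\label{bounded}
If $k$ is bounded, then $G$ is antimagic for large $m$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that the subgraph induced by the non-leaves is fixed, and that the size of each bundle is either constant or tends to infinity. Call the latter bundles \textit{large}. We may assume that some large bundle $P_0$ is outgoing. Deleting the leaves of the large bundles gives a fixed graph $\Gamma$. Let $B$ be the set of its vertices which carry a large bundle, and put $C=|E(\Gamma)|+1$.

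If $\Gamma$ has an edge, take the function given by Lemma~\ref{push}. Multiply it by an integer $M\le m$, with $M=m-O(1)$, which clears its denominators, and use the result to label $\Gamma$. The sums on $V(\Gamma)\setminus B$ are now final. They are distinct and lie in $[-Cm,Cm]$. Each of them is negative, greater than $m$, or a label used on $\Gamma$. Whenever one of them is $-x$ for an unused label $x$, put $x$ on an edge of $P_0$. However the labeling is completed, no leaf of a large bundle will share its sum with a vertex of $V(\Gamma)\setminus B$.

It now suffices to give each of the forms $s_w(v)$ and $s_w(u)-s_w(v)$, for distinct $u,v\in B$, an absolute value greater than $Cm$. Fix a large integer $t$. For each large bundle $P\ne P_0$, choose $t$ pairs consisting of an unlabeled edge of $P$ and an unlabeled edge of $P_0$, with all pairs disjoint. Give each pair two unused labels differing by at least $m/2$, in an independent random order. Label the remaining edges in any fixed way.

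The coefficient of each of our forms is constant on every large bundle, and is nonzero on at least one of them. If it is the same on all large bundles, then the form has absolute value at least $m^2/2-O(m)$. Otherwise it differs on some $P$ and $P_0$, and the corresponding $t$ pairs contribute a constant plus independent terms $\pm x_i$ with $|x_i|\ge m/4$. By Theorem~\ref{elo}, the form then lies in $[-Cm,Cm]$ with probability $O(C/\sqrt t)$. There are at most $|B|^2$ forms, so some outcome works if $t$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose there is a sequence of counterexamples with $m\to\infty$. By Propositions~\ref{modular} and~\ref{bounded}, we may assume that $k=\Omega(m)$. All weights are zero, so by Lemma~\ref{rigid} no two vertices have equal sums under every labeling. Theorem~\ref{weighted} now gives a contradiction.
\end{proof}

\section{Further questions}\label{sec:questions}

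\subsection{Small graphs}
What remains of Question~\ref{hms} is a finite problem, but a threshold extracted from Theorem~\ref{kahn} would be far too large for a direct check. Trees are a natural first case.

\begin{question}
Is every oriented tree with at least four vertices antimagic?
\end{question}

\subsection{Arbitrary labels}
Theorem~\ref{weighted} allows any positive labels, whereas Section~\ref{sec:few} uses the additive structure of $\{1,\dots,m\}$.

\begin{question}
Does every sufficiently large connected oriented graph with $m$ edges have an irregular labeling by every set of $m$ positive reals, when all weights are zero?
\end{question}

\subsection{Weights on the leaves}
Wong and Zhu~\cite{WZ12} asked whether two extra labels suffice for every connected undirected graph other than $K_2$, with arbitrary vertex weights. Our treatment of the leaves relies on their weights being zero.

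\begin{question}
Is there a constant $C$ such that, for every connected oriented graph with $m$ edges and arbitrary real vertex weights, some injection $E\longrightarrow\{1,\dots,m+C\}$ makes all weighted sums distinct?
\end{question}

\end{document}
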